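\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title[Factoring onto strongly irreducible SFTs]{Factoring onto strongly irreducible shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a block gluing $\Z^2$ subshift factors onto a strongly irreducible $\Z^2$ shift of finite type (SFT) of lower entropy as soon as it admits a homomorphism into it. In particular, a $\Z^2$ SFT is a factor of a full shift if and only if it is strongly irreducible and has a fixed point. In every dimension, we characterize the SFTs that are factors of all block gluing subshifts of greater entropy, and we decide, apart from one critical value of an invariant, which subshifts factor onto them. These results extend a theorem of Brice\~no, McGoff, and Pavlov about targets with a fixed point and the finite extension property. We also find the exact condition that replaces the fixed point in their theorem, and we show that Boyle's periodic point condition is not sufficient.
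\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic problem of symbolic dynamics is to decide whether a given $\Z^d$ subshift $X$ factors onto another one, $Y$. We call a continuous shift-commuting map a homomorphism, so that a factor map is a surjective homomorphism. Two obstructions are immediate. A factor map cannot raise the topological entropy $h$, and any homomorphism forces Condition (P): the stabilizer of each point of $X$ is contained in the stabilizer of some point of $Y$. For one-dimensional shifts of finite type (SFTs), little else matters.

\begin{theorem}[\cite{boyle}]\label{thmboyle}
Let $X$ and $Y$ be mixing $\Z$ SFTs with $h(X)>h(Y)$. Then $X$ factors onto $Y$ exactly when Condition (P) holds.
\end{theorem}

For $d>1$, topological mixing of $X$ is not enough even when $Y$ is a full shift \cite{BPS}. Positive results for full shift targets were obtained in \cite{JM,desai}, and in \cite{BPS} they were extended to block gluing $X$ and to SFTs $Y$ with a safe symbol. The strongest results known to us are the following two. (See Section~\ref{defs} for the mixing conditions.)

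\begin{theorem}[Brice\~no, McGoff, and Pavlov \cite{BMP}]\label{thmBMP}
A $\Z^d$ SFT with the finite extension property and a fixed point is a factor of every block gluing $\Z^d$ subshift of greater entropy.
\end{theorem}

\begin{theorem}[Meyerovitch \cite{mey}]\label{thmmey}
Let $X$ be a block gluing $\Z^d$ subshift and $Y$ a $\Z^d$ SFT with the map extension property, with $h(X)>h(Y)$. Then $X$ factors onto $Y$ exactly when Condition (P) holds.
\end{theorem}

The targets in Theorem~\ref{thmmey} are the contractible SFTs of Poirier and Salo, and they have the finite extension property \cite{PoS}. So neither theorem goes beyond that property. The natural limit is strong irreducibility, which holds for every factor of a full shift and is strictly weaker when $d>1$ (Remark~\ref{flat}). Our main result reaches this limit for $d=2$.

\begin{theorem}\label{mainthm}
Let $X$ be a block gluing $\Z^2$ subshift and $Y$ a strongly irreducible $\Z^2$ SFT, with $h(X)>h(Y)$. Then $X$ factors onto $Y$ if and only if there is a homomorphism from $X$ to $Y$.
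\end{theorem}

The existence of a homomorphism is also a hypothesis in Lightwood's embedding theorem \cite{light}. It is automatic when $Y$ has a fixed point. In that case we can give an exact answer in every dimension, with no mixing assumption on $X$. It involves two notions defined in Section~\ref{defs}. The \emph{interpolation property} asks that any two points can be glued along any set, in a way that depends locally on the set. The \emph{capacity} $c(X)$ is the supremum of $\ell^{-d}\log N$ over all $\ell,N$ such that the action of $\ell\Z^d$ on $X$ factors onto the full shift on $N$ symbols. It equals $h(X)$ when $X$ is block gluing.

\begin{theorem}\label{charthm}
For a $\Z^d$ SFT $Y$, the following are equivalent.
\begin{enumerate}
\item Every block gluing subshift $X$ with $h(X)>h(Y)$ factors onto $Y$.
\item Every subshift $X$ with $c(X)>h(Y)$ factors onto $Y$.
\item Some full shift factors onto $Y$.
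\item $Y$ has a fixed point and the interpolation property.
\end{enumerate}
The first three are equivalent for an arbitrary subshift $Y$. When they hold, no subshift $X$ with $c(X)<h(Y)$ factors onto $Y$.
\end{theorem}

\begin{corollary}\label{maincor}
A $\Z^2$ SFT satisfies these conditions if and only if it is strongly irreducible and has a fixed point.
\end{corollary}

The strict inequalities in (1) and (2) cannot be relaxed in general, by the equal entropy examples of \cite{PS} for $d\geq 3$. We do not know whether Theorem~\ref{mainthm} and Corollary~\ref{maincor} hold for $d\geq3$. For the corollary, the question is precisely whether every strongly irreducible SFT with a fixed point has the interpolation property.

For targets with the finite extension property, the fixed point can be replaced in every dimension by a necessary and sufficient condition on points with a short period. Let $X^{(n)}$ be the (possibly empty) subshift consisting of the points of $X$ fixed by some nonzero vector in $[-n,n]^d$.

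\begin{theorem}\label{fepthm}
For every $\Z^d$ SFT $Y$ with the finite extension property there is an $n$ such that a block gluing subshift $X$ with $h(X)>h(Y)$ factors onto $Y$ if and only if there is a homomorphism from $X^{(n)}$ to $Y$.
\end{theorem}

This contains Theorem~\ref{thmBMP}. It also contains Theorem~\ref{thmmey}, since for targets with the map extension property Condition (P) yields a homomorphism by definition. One might hope that Condition (P) would suffice in Theorems~\ref{mainthm} and~\ref{fepthm}, as it does in Theorem~\ref{thmboyle}. This is false, and in Theorem~\ref{mainthm} even homomorphisms from all the $X^{(n)}$ are not enough.

\begin{theorem}\label{counterthm}
In each of the following settings there are $X$ and $Y$ with $h(X)>h(Y)$ and with no homomorphism from $X$ to $Y$.
\begin{enumerate}
\item The dimension $d\geq2$ is arbitrary, $X$ and $Y$ are $\Z^d$ SFTs with the finite extension property, and Condition (P) holds.
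\item $X$ is a block gluing $\Z^2$ subshift, $Y$ is a strongly irreducible $\Z^2$ SFT, and every $X^{(n)}$ has a homomorphism to $Y$.
\end{enumerate}
\end{theorem}

\section{Definitions}\label{defs}

We mostly use the notation of \cite{BMP}. Distances and diameters in $\Z^d$ are taken in the $\ell_\infty$ metric, and $\ee_1,\dots,\ee_d$ is the standard basis. We put $C_k=[0,k-1]^d$, $Q_k=[-k,k]^d$, and $H_k=\{t\in\Z^d:t_1\leq k\}$. The set of sites of $S$ at distance at most $k$ from $S^c$ is written $\partial_kS$.

A \textbf{subshift} is a closed subset $X$ of $\A^{\Z^d}$, with $\A=\A_X$ finite, that is invariant under the shifts $(\sigma_tx)(s)=x(s+t)$. Apart from the sets $X^{(n)}$, all subshifts are assumed nonempty. A \textbf{pattern} of shape $S$ is an element of $\A^S$, where $S$ may be infinite. We write $x(S)$ for the restriction of $x$ to $S$, $\Lang_S(X)=\{x(S):x\in X\}$, and $\Lang(X)=\bigcup_S\Lang_S(X)$. The \textbf{entropy} is $h(X)=\lim_k k^{-d}\log|\Lang_{C_k}(X)|$. Homomorphisms are the same as sliding block codes; $\phi$ has radius $r$ if $x(t+Q_r)$ determines $\phi(x)(t)$. An \textbf{SFT} is the set of configurations avoiding a finite list of finite forbidden patterns. Whenever an SFT is under discussion, $r\geq1$ denotes a bound on the diameters of these patterns.

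\begin{definition}
A subshift $X$ is \textbf{strongly irreducible} with gap $g$ if for all $x,x'\in X$ and all $S,S'\subset\Z^d$ at distance greater than $g$, some point of $X$ agrees with $x$ on $S$ and with $x'$ on $S'$. It is \textbf{block gluing} with gap $g$ if this holds whenever $S$ and $S'$ are finite boxes.
\end{definition}

By compactness, block gluing also applies to infinite boxes such as half-spaces. Moreover, if $L=k+g$, then any assignment of patterns from $\Lang_{C_k}(X)$ to the cubes $t+C_k$, $t\in L\Z^d$, extends to a point of $X$. For a finite rectangular array of cubes this follows by splitting the array in two and using induction, and the general case follows by compactness. We refer to this as \textbf{grid gluing}.

\begin{definition}[\cite{BMP}]
An SFT $Y$ has the \textbf{$g$-extension property} if it has a finite defining list of forbidden patterns such that, whenever a pattern $w$ on a set $S+Q_g$ contains none of them, $w(S)\in\Lang(Y)$. It has the \textbf{finite extension property} if this holds for some $g$.
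\end{definition}

\begin{definition}
The \textbf{capacity} $c(X)$ is the supremum of $\ell^{-d}\log N$ over all $\ell,N\geq1$ for which there is a continuous surjection $X\to\{1,\dots,N\}^{\ell\Z^d}$ commuting with the shifts by $\ell\Z^d$.
\end{definition}

\begin{proposition}\label{capacity}
Capacity does not increase under factor maps. We have $c(X)\leq h(X)$, with equality if $X$ is block gluing.
\end{proposition}

\begin{proof}
The first claim follows by composing surjections. A surjection as in the definition gives $|\Lang_{C_{\ell k+O(1)}}(X)|\geq N^{k^d}$, so $c(X)\leq h(X)$. If $X$ is block gluing, then grid gluing gives $c(X)\geq(k+g)^{-d}\log|\Lang_{C_k}(X)|$ for all $k$.
\end{proof}

We say that a configuration $u^y$ depending on a configuration $y$ is \textbf{causal} in $y$, with delay $R$, if for each $t$ the symbol $u^y(t)$ is determined by $y(H_{t_1+R})$. Neither continuity nor equivariance is required.

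\begin{definition}
Let $Y$ be a subshift and $y,z\in Y$. An \textbf{$R$-interpolation} from $y$ to $z$ is a family $(u_S)_{S\subset\Z^d}$ of points of $Y$ such that $u_\varnothing=y$, $u_{\Z^d}=z$, and, for each $t$, the symbol $u_S(t)$ depends only on $S\cap(t+Q_R)$.

We say that $Y$ has the \textbf{interpolation property} if there is an $R$ such that any two points are joined by an $R$-interpolation. It has the \textbf{causal interpolation property} if there is an $R$ such that, for each fixed $z$, one can choose $R$-interpolations $(u^y_S)$ from all $y\in Y$ to $z$ with every $u_S^y$ causal in $y$ with delay $R$.
\end{definition}

Both properties are weakenings of contractibility \cite{PoS}, which requires $u_S$ to be a sliding block code of the triple $(S,y,z)$. Full shifts have the interpolation property, and it clearly passes to factors. It implies strong irreducibility with gap $2R$, because $u_{S+Q_R}$ agrees with $z$ on $S$ and with $y$ off $S+Q_{2R}$.

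\begin{remark}\label{flat}
Strongly irreducible SFTs without the finite extension property appear in \cite{PoS}. For a simple example with $d\geq2$, label the edges of $\Z^d$ by $\Z/2\Z$ so that the sum around each unit square is zero. This SFT is the image of the full $2$-shift under taking differences along edges, so it satisfies Theorem~\ref{charthm}(3). Now give label $1$ to exactly the edges $\{t,t+\ee_2\}$ with $t_1\geq0$ and $t_2=0$. For any finite defining list, this labeling has no forbidden pattern far from $\{t_1=t_2=0\}$. But a large loop around that set has sum $1$, so the finite extension property fails.
\end{remark}

Let $Y$ be an SFT. For $y,z\in Y$, put $\Delta(y,z)=\{t:y(t)\neq z(t)\}$, and divide this set into \textbf{components} by joining sites at distance at most $r$. Changing $y$ to $z$ on any collection of components gives a point of $Y$, since the result agrees with $y$ or with $z$ on each set of diameter at most $r$. If every component has diameter at most $R$, we call the passage from $y$ to $z$ an \textbf{$R$-move}. A \textbf{move} is an $R$-move for some $R$. Chains of $R$-moves that take place in regions more than $r$ apart can be run simultaneously, and the result is again a chain of $R$-moves.

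\begin{lemma}\label{compose}
Let $Y$ be an SFT. If $y$ is joined to $z$ by $n$ steps, each an $R$-move or an $R$-interpolation, then there is an $R'$-interpolation from $y$ to $z$, where $R'$ depends only on $n,R,r$. If for some $z$, $n$, and $R$ such steps can be chosen for all $y\in Y$, causally in $y$ with bounded delay, then $Y$ has the causal interpolation property.
\end{lemma}

\begin{proof}
An $R$-move gives an $R$-interpolation: change the components that meet $S$. Next let $(u_S)$ be an $R_1$-interpolation from $y$ to $y'$ and $(v_S)$ an $R_2$-interpolation from $y'$ to $y''$. Put $M=R_1+R_2+r$, and let $w_S$ equal $v_S$ on $S+Q_{R_2}$ and $u_{S+Q_M}$ elsewhere. Both $v_S$ and $u_{S+Q_M}$ equal $y'$ on $(S+Q_{R_2+r})\setminus(S+Q_{R_2})$, so $w_S\in Y$. Thus $(w_S)$ is an $(M+R_1)$-interpolation from $y$ to $y''$, and the first claim follows by induction.

Both constructions are local, so they preserve causality with bounded delay. This proves the second claim for the target $z$. For another target $z'$, append a fixed $R'$-interpolation from $z$ to $z'$, obtained from one in the opposite direction by replacing $S$ with $S^c$.
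\end{proof}

\section{Proof of Theorem~\ref{charthm}}\label{seccode}

We prove the following statement, whose second case will be used for Theorems~\ref{mainthm} and~\ref{fepthm}.

\begin{proposition}\label{factor}
Let $Z$ be a $\Z^d$ SFT with the interpolation property, and let $\pi:Z\to Y$ be a factor map onto a subshift. A subshift $X$ factors onto $Y$ in each of these cases:
\begin{enumerate}
\item[(a)] $Z$ has a fixed point and $c(X)>h(Y)$;
\item[(b)] $Z$ has the causal interpolation property, $X$ is block gluing, $h(X)>h(Y)$, and there is a homomorphism from $X$ to $Z$.
\end{enumerate}
\end{proposition}

As in \cite{desai,BPS,BMP}, we read data from marked blocks of a point of $X$, and we prove surjectivity using points whose marks form a lattice. The data will be instructions for editing a point of $Z$ that is already defined everywhere. An edit that would create a forbidden pattern is ignored, so no partial pattern ever has to be extended.

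Given a finite set $P$ and a blank symbol $\circ\notin P$, an \textbf{$L$-array} over $P$ is a configuration with values in $P$ on $L\Z^d$ and with value $\circ$ elsewhere.

\begin{lemma}\label{edit}
Let $Z$, $\pi$, $Y$ be as in Proposition~\ref{factor}, and let $R$ be a constant for the interpolation property. For all large $L$ there are a finite set $P_L$ with $\log|P_L|\leq h(Y)L^d+o(L^d)$ and a homomorphism
\[
\Phi:Z\times(P_L\cup\{\circ\})^{\Z^d}\to Y
\]
such that for all $y\in Y$ and $z\in Z$, some $L$-array $p_y(z)$ satisfies $\Phi(z,p_y(z))=y$. If $Z$ has the causal interpolation property with constant $R$, then $p_y(z)$ can be taken causal in $z$ with delay $L+2R$.
\end{lemma}

\begin{proof}
Enlarge $r$ so that it is also a radius for $\pi$, and let $L\geq 2R+r$. We call the cubes $t+C_L$, $t\in L\Z^d$, cells.

We first reduce the number of preimages, by a device from \cite{desai2}. Call two patterns in $\Lang_{C_L}(Z)$ equivalent if they agree on $\partial_{2r}C_L$ and have the same image under $\pi$ on $C_L\setminus\partial_rC_L$. Let $\mathcal W$ be a set of representatives. Replacing the pattern in each cell of a point of $Z$ by its representative creates no forbidden pattern and does not change the image. So every $y\in Y$ has a preimage $\hat y$ whose cells all carry patterns from $\mathcal W$. Put $B=\partial_{R+r}C_L$ and
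\[
P_L=\{1,\dots,2^d\}\times\A_Z^{B+Q_R}\times\mathcal W .
\]
Then $|P_L|\leq e^{O(L^{d-1})}|\Lang_{C_L}(Y)|$, as required.

Given $z\in Z$ and any $p\in(P_L\cup\{\circ\})^{\Z^d}$, we edit $z$ in $2^{d+1}$ rounds. A site $t$ with $p(t)=(i,w,w')$ proposes in round $i$ to write $w$ on $t+B+Q_R$, and in round $2^d+i$ to write $w'$ on $t+C_L$. A proposal is accepted if no other site at distance less than $2L$ makes a proposal in that round, and if carrying it out alone on the current point creates no forbidden pattern. The regions rewritten in one round are at distance at least $L+1-2R>r$ from each other, so each round ends with a point of $Z$. Let $\Phi(z,p)$ be the image of the final point under $\pi$. Each round is a sliding block code, and hence so is $\Phi$.

Now fix $y$ and $z$, and let $(u_S)$ be an $R$-interpolation from $z$ to $\hat y$. Number the cosets of $2L\Z^d$ in $L\Z^d$ from $1$ to $2^d$, and let $i(t)$ be the number of the coset of $t$. Put $S_i=\bigcup_{i(t)\leq i}(t+B)$, with $S_0=\varnothing$, and define
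\[
p_y(z)(t)=\bigl(i(t),\ u_{S_{i(t)}}(t+B+Q_R),\ \hat y(t+C_L)\bigr),\qquad t\in L\Z^d.
\]
Each component of $\Delta(u_{S_{i-1}},u_{S_i})$ lies in one set $t+B+Q_R$ with $i(t)=i$. By induction, for $i\leq2^d$ all proposals of round $i$ are accepted and that round ends with $u_{S_i}$. The point $u_{S_{2^d}}$ agrees with $\hat y$ on $t+\partial_rC_L$ for every $t\in L\Z^d$, since the $R$-neighborhood of that set lies in $S_{2^d}$. Thus each component of $\Delta(u_{S_{2^d}},\hat y)$ lies in a single cell. All remaining proposals are therefore accepted, and the final point is $\hat y$. The claim about causality is clear from the formula for $p_y(z)$.
\end{proof}

The next lemma produces arrays from an arbitrary subshift. The difficulty is that capacity controls a point only as seen from one sublattice, so false marks might appear at other positions.

\begin{lemma}\label{gencode}
Let $0\leq\alpha<c(X)$. For arbitrarily large $L$ there are a finite set $I$ with $|I|\geq e^{\alpha L^d}$ and a homomorphism $\kappa:X\to(I\cup\{\circ\})^{\Z^d}$ whose image contains every $L$-array over $I$.
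\end{lemma}

\begin{proof}
Choose $\Lambda=\ell\Z^d$ and a continuous $\Lambda$-equivariant surjection $\chi:X\to\Omega=\{1,\dots,N\}^\Lambda$ with $\log N>\alpha\ell^d$. Choose $\delta>0$ with $(1-2\delta)\log N>\alpha\ell^d$. By compactness and Zorn's lemma, there is a set $X_0$ that is minimal among the closed $\Lambda$-invariant subsets of $X$ mapped onto $\Omega$. For a pattern $a$ on a subset of $\Lambda$, let $D(a)$ be the compact set of $x\in X_0$ such that $\chi(x)$ extends $a$.

We claim that for each nonzero $t\in\Z^d$ there is a finite pattern $a$ with
\begin{equation}\label{disjoint}
D(a)\cap\sigma_t^{-1}D(a)=\varnothing .
\end{equation}
The set $X_t=\{x\in X_0:\sigma_tx\in X_0,\ \chi(\sigma_tx)=\chi(x)\}$ is closed and $\Lambda$-invariant. If it were all of $X_0$, then iterating would show that every point of $\Omega$ has period $\ell t$, which is false since $N\geq2$. By minimality, some $\omega\in\Omega$ is not in $\chi(X_t)$. By compactness, a large enough finite part of $\omega$ satisfies \eqref{disjoint}.

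Property \eqref{disjoint} passes to any pattern containing a $\Lambda$-translate of $a$, so one pattern can serve for finitely many $t$. Let $a$ serve for all nonzero $t\in Q_\ell$, let $m$ be the diameter of its shape, and let $b$ serve for all nonzero $t\in Q_{m+\ell}$.

For every large multiple $L$ of $\ell$, there is an $L\Z^d$-periodic pattern $\tau$, occupying a fraction at most $2\delta$ of $\Lambda$, that contains
\begin{itemize}
\item a copy of $b$, and
\item for each $w\in\Lambda$ at distance more than $m$ from $L\Z^d$, two copies of $a$ differing by the translation $w$.
\end{itemize}
To see this, work on the torus $\Lambda/L\Z^d$, which has $\nu=(L/\ell)^d$ sites. Independently at each site, write a uniformly random symbol with probability $\delta$, and otherwise write nothing. The two copies of $a$ in the second item are disjoint on the torus. So we require the appearance of at most $\nu+1$ patterns, each with at most $q$ sites, where $q$ does not depend on $L$. Each has at least $\nu/q^2$ pairwise disjoint translates. The probability that one of them is missing is thus at most $(\nu+1)(1-(\delta/N)^q)^{\nu/q^2}$, which tends to $0$. By Markov's inequality, at most $2\delta\nu$ sites are occupied with probability at least $1/2$. Hence $\tau$ exists.

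The set $K=D(\tau)$ is $L\Z^d$-invariant. We claim that $x$ and $\sigma_tx$ cannot both lie in $K$ when $t\notin L\Z^d$. If $t$ is within distance $m+\ell$ of $L\Z^d$, this follows from the copy of $b$. Otherwise write $t=v+w$ with $v\in[1,\ell]^d$ and $w\in\Lambda$. Then $\tau$ has copies of $a$ at some positions $s$ and $s+w$. So both $\sigma_{s+w}x$ and $\sigma_s\sigma_tx=\sigma_v\sigma_{s+w}x$ would lie in $D(a)$, contradicting \eqref{disjoint}.

There are only finitely many different sets $\sigma_tK$. We can therefore choose a clopen $U\supset K$ that misses $\sigma_tK$ for all $t\notin L\Z^d$. Let $T$ be the set of sites of $\Lambda\cap C_L$ not occupied by $\tau$, and let $I=\{1,\dots,N\}^T$. Then $|I|\geq N^{(1-2\delta)\nu}\geq e^{\alpha L^d}$. Put $\kappa(x)(t)=\chi(\sigma_tx)(T)$ if $\sigma_tx\in U$, and $\kappa(x)(t)=\circ$ otherwise. Since $\chi(X_0)=\Omega$, the set $\kappa(K)$ consists of all $L$-arrays.
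\end{proof}

In case (b) the instructions depend on the point that carries them. We will build that point one layer at a time, for which we need a more explicit code.

\begin{lemma}\label{blockcode}
Let $0\leq\alpha<h(X)$ and $g\geq0$. For all large $k$, with $L=k+g$, there is a set $I\subset\Lang_{C_k}(X)$ with $|I|\geq e^{\alpha L^d}$ and the following property: if $x(t+C_k)\in I$ for all $t\in L\Z^d$, then $x(t+C_k)\notin I$ for all other $t$.
\end{lemma}

\begin{proof}
Write $h=h(X)$. Fix a small $\beta\in(0,1/4)$, and put $n=\lceil\beta k\rceil$ and $m=2n+g$, so that $m\leq k$ for large $k$. Suppose that $w\in\Lang_{C_k}(X)$ carries the same pattern on two subcubes $s+C_n$ and $s'+C_n$, with $s$ lexicographically before $s'$. Each symbol in $s'+C_n$ then copies an earlier one, so $w$ is determined by $s$, $s'$, and its restriction to $C_k\setminus(s'+C_n)$. Up to $O(k^{d-1})$ sites, this last set can be tiled by cubes of any fixed size. Hence there are at most $\exp(h(1-\beta^d)k^d+o(k^d))$ such $w$, a vanishing proportion of $\Lang_{C_k}(X)$.

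Among the other patterns, let $I$ be a largest set with a common restriction $M$ to $C_m$. Then $\log|I|\geq(h-(2\beta)^d\log|\A_X|-o(1))k^d$, which exceeds $\alpha L^d$ if $\beta$ is small and $k$ is large.

Let $x$ be as in the statement, and suppose that $x(t+C_k)\in I$. Since $m=2n+g\leq k$, the cube $t+C_m$ shares a cube $s+C_n$ with some $t'+C_k$, $t'\in L\Z^d$. Inside the pattern $x(t'+C_k)$, the pattern $x(s+C_n)$ occurs at position $s-t'$. It also occurs there at position $s-t$, as part of $M$. Since patterns in $I$ have no repeated $n$-cubes, $t=t'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
(a) Take $h(Y)<\alpha<c(X)$, and apply Lemmas~\ref{edit} and~\ref{gencode} with $L$ so large that $|I|\geq|P_L|$. After composing with a surjection $I\to P_L$, we may assume that $\kappa(X)$ contains all $L$-arrays over $P_L$. If $z_0$ is a fixed point of $Z$, then $x\mapsto\Phi(z_0,\kappa(x))$ is a factor map onto $Y$.

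(b) Let $f:X\to Z$ be a homomorphism of radius $\rho$, let $g$ be a gap for $X$, and let $R$ be a constant for the causal interpolation property. Take $h(Y)<\alpha<h(X)$, and apply Lemmas~\ref{edit} and~\ref{blockcode} with $k>2R+\rho$ so large that there is a surjection $\psi:I\to P_L$. Put
\[
\kappa(x)(t)=\psi\bigl(x(t+2L\ee_1+C_k)\bigr)
\]
when the pattern on the right is in $I$, and $\kappa(x)(t)=\circ$ otherwise. We show that the homomorphism $\phi(x)=\Phi(f(x),\kappa(x))$ is onto.

Let $X_I$ be the set of $x\in X$ with $x(t+C_k)\in I$ for all $t\in L\Z^d$. For such $x$, the configuration $\kappa(x)$ is an $L$-array. Fix $y\in Y$, and call $x\in X_I$ \emph{correct at $j$} if $\kappa(x)(t)=p_y(f(x))(t)$ for all $t\in L\Z^d$ with $t_1=(j-2)L$. The left side is read from the cubes $s+C_k$ with $s\in L\Z^d$ and $s_1=jL$. The right side depends only on $x(H_{(j-1)L+2R+\rho})$, and so only on $x(H_{jL-g-1})$.

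Given $x\in X_I$ and $j$, grid gluing provides $x'\in X_I$ whose cubes with $s_1=jL$ encode the symbols required by $x$. Glue $x(H_{jL-g-1})$ to $x'(\{t:t_1\geq jL\})$. The new point lies in $X_I$ and is correct at $j$, and it is correct at every $j'<j$ at which $x$ was. Doing this for $j=-N,\dots,N$ in turn gives a point $x_N$ that is correct at all of these $j$. Since $\Phi$ is a sliding block code, $\phi(x_N)$ agrees with $\Phi(f(x_N),p_y(f(x_N)))=y$ on any given finite set once $N$ is large. As $\phi(X)$ is closed, it contains $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charthm}]
Proposition~\ref{capacity} shows that (2) implies (1), and (1) implies (3) because full shifts are block gluing. Proposition~\ref{factor}(a), with $Z$ a full shift, shows that (3) implies (2). Fixed points and the interpolation property pass to factors, so (3) implies (4). If $Y$ is an SFT, then (4) implies (2) by Proposition~\ref{factor}(a) with $Z=Y$. Finally, (3) makes $Y$ block gluing, so any $X$ that factors onto $Y$ has $c(X)\geq c(Y)=h(Y)$.
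\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{secplane}

By Proposition~\ref{factor}(b) and Theorem~\ref{charthm}, both Theorem~\ref{mainthm} and Corollary~\ref{maincor} follow from the next statement.

\begin{theorem}\label{planar}
Every strongly irreducible $\Z^2$ SFT has the causal interpolation property.
\end{theorem}

One move turns any point into a standard background crossed by a grid of thin walls. A wall need not be removable by moves near it, as a single line of $1$s in Remark~\ref{flat} shows. We prove that walls nevertheless have inverses and fall into finitely many classes. A whole family of parallel walls can then be removed by creating pairs of walls in the gaps and cancelling them against the old ones.

Let $Y$ be a strongly irreducible $\Z^2$ SFT with gap $g$. We recall the standard proof that $Y$ has a doubly periodic point. Some point carries the same pattern on $\Z\times[0,r-1]$ and on its translate by $(r+g)\ee_2$. Repeating its rows $0,\dots,r+g-1$ gives a point of $Y$ with period $(r+g)\ee_2$. The points with this period form a nonempty one-dimensional SFT, which has a periodic point.

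Choose $m\geq\max(g,r)$ such that some point of $Y$ is fixed by $m\Z^2$, and regard the squares $t+C_m$, $t\in m\Z^2$, as single sites. It suffices to prove the theorem for this recoded SFT, since we can associate to $S$ the set of squares whose corner $t$ lies in $S$. \emph{So we assume from now on that all forbidden patterns have shape $C_2$, that $r=g=1$, and that the constant configuration $0$ is in $Y$.}

For a finite interval $J$, a \textbf{wall in $J$} is a point of $Y$ that vanishes outside $J\times\Z$. We write $a\approx b$ \textbf{within $J$} if $a$ and $b$ are joined by a finite chain of moves through walls in $J$. For an infinite interval, ``in $J$'' and ``within $J$'' refer to some finite subinterval, and we omit them when $J=\Z$. We write $a^j$ for the wall $a$ translated $j$ columns to the right.

If the columns used by two walls $a$ and $b$ are at distance at least $2$, their superposition $a+b$ is again a wall. We repeatedly use the following fact: if $a\approx a'$ within $J$, and the wall $b$ vanishes on all columns within distance $1$ of $J$, then the same moves give $a+b\approx a'+b$.

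The walls in a finite interval $J$, read row by row, are the bi-infinite paths in a finite directed graph $\Gamma_J$. Its vertices are the rows that vanish outside $J$, and there is an edge from $s$ to $s'$ if placing $s'$ above $s$ creates no forbidden pattern. The zero row has a loop. Let $K_J$ be its strongly connected component.

\begin{lemma}\label{strip}
Let $J$ be a finite interval.
\begin{enumerate}
\item[(a)] The walls in $J$ form finitely many classes under equivalence within $J$.
\item[(b)] A wall $a$ in $J$ satisfies $a\approx0$ within $J$ if and only if all its rows lie in $K_J$.
\item[(c)] There is an $R$ such that every wall $a$ in $J$ with $a\approx0$ is joined to $0$ by two $R$-moves within $[-R,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$, at least the number of vertices of $\Gamma_J$, such that the $p$th Boolean power of the adjacency matrix is idempotent. Then a path whose length is a positive multiple of $p$ can be replaced by one of length $p$ with the same ends. Note also that two walls in $J$ differ by a single move if they agree on a set of rows with bounded gaps.

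(a) Given $a$, choose vertices $s^+$ and $s^-$ that occur in $a$ at infinitely many positive, respectively negative, heights in $p\Z$. For each large $n\in2p\Z$, the part of $a$ between heights $n-p$ and $n+p$ can be replaced by a path with the same ends that passes through $s^+$ at height $n$. The same holds for $s^-$ and very negative $n$. All these replacements together form one move. If two walls have the same pair $(s^-,s^+)$, then the modified walls agree at all but finitely many heights in $2p\Z$, and so differ by a move.

(b) Suppose that all rows of $a$ lie in $K_J$. Each vertex of $K_J$ has paths of length exactly $p$ to and from the zero row. So one move, which keeps the rows at odd multiples of $p$, makes the rows at even multiples of $p$ zero. A second move reaches $0$. Both are $\max(2p,|J|)$-moves.

Conversely, suppose that $a$ has all its rows in $K_J$ and that a wall $a'$ in $J$ is one move from $a$. Change only the finitely many components of $\Delta(a,a')$ that meet a given row. This gives a path through that row of $a'$ which coincides with $a$ far above and far below, so the row lies in $K_J$. Now use induction along a chain starting at $0$.

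(c) The sets $K_{J'}$ increase with $J'$, and $\Gamma_J$ is finite. Hence there is a finite $J'\supset J$ such that $K_{J'}$ contains every vertex of $\Gamma_J$ that lies in any $K_{J''}$. Apply (b) and its proof to $J'$.
\end{proof}

Let $F$ be a finite set of representatives for the walls in $\{0\}$ under equivalence within $\{0\}$. Strong irreducibility enters the study of walls only through the next lemma.

\begin{lemma}\label{sandwich}
If $a$ is a wall in $[i+2,j-2]$, then there are $b,c\in F$ with $b^i+a+c^j\approx0$ within $[i,j]$.
\end{lemma}

\begin{proof}
For each $N$ there is a point of $Y$ that agrees with $a$ on $[i+1,j-1]\times[-N,N]$ and vanishes outside $[i,j]\times[-N-1,N+1]$. All its rows lie in $K_{[i,j]}$. Let $v$ be a limit point as $N\to\infty$. By Lemma~\ref{strip}(b), $v\approx0$ within $[i,j]$. Since $v$ vanishes on columns $i+1$ and $j-1$, it is the sum of a wall in $\{i\}$, the wall $a$, and a wall in $\{j\}$. Replace the two outer walls by their representatives.
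\end{proof}

We next cancel a wall from one side only, using a bounded amount of room on the other side. The minimality argument is similar to the one that produces synchronizing words from specification \cite{bertrand}.

\begin{lemma}\label{inverse}
There is an $n$ with the following property. For every finite interval $[i,j]$ and every wall $v$ in $[i,j]$, there are a wall $x$ in $(-\infty,i-2]$ and a wall $x'$ in $[j+2,\infty)$ such that
\[
x+v\approx0\ \text{ within }(-\infty,j+n],\qquad v+x'\approx0\ \text{ within }[i-n,\infty).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to find $x$. For $k\leq-2$ and a wall $a$ in $[k,-2]$, let $C(a,k)$ be the set of $c\in F$ such that $x+a+c\approx0$ within $(-\infty,0]$ for some wall $x$ in $(-\infty,k-2]$. This set is nonempty by Lemma~\ref{sandwich}. For every wall $a'$ in an interval $[i,k-2]$, the definition gives
\begin{equation}\label{monotone}
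C(a'+a,i)\subset C(a,k).
\end{equation}
Fix $(a,k)$ with $|C(a,k)|$ minimal, so that \eqref{monotone} is always an equality. Fix $c\in C(a,k)$, a corresponding wall $x_0$, and an $n\geq4-k$ such that $x_0+a+c\approx0$ within $[2-n,0]$.

Let $v$ be a wall in $[i,j]$. After translating, we may assume that $j=-n$. Equality in \eqref{monotone} for $a'=v+x_0$ gives a wall $x$ in $(-\infty,i-2]$ with
\[
x+v+(x_0+a+c)\approx0\quad\text{within }(-\infty,0].
\]
The wall in parentheses can be removed within $[2-n,0]$ without disturbing $x+v$. Hence $x+v\approx0$ within $(-\infty,0]$.
\end{proof}

\begin{lemma}\label{finite}
The set of all walls has at most $|F|^2$ classes under $\approx$.
\end{lemma}

\begin{proof}
Any finite set of walls lies in an interval $[i+n+2,j-n-2]$. For $b,c\in F$, Lemma~\ref{inverse} gives walls $x_b$ in $(-\infty,i-2]$ and $x'_c$ in $[j+2,\infty)$ with $x_b+b^i\approx0$ within $(-\infty,i+n]$ and $c^j+x'_c\approx0$ within $[j-n,\infty)$. If $a$ is one of our walls and $b,c$ are given by Lemma~\ref{sandwich}, then
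\[
a\approx x_b+b^i+a+c^j+x'_c\approx x_b+x'_c .
\]
So the pair $(b,c)$ determines the class of $a$.
\end{proof}

Let $E$ contain exactly one wall from each class. Translation permutes the classes, so $\{e^j:e\in E\}$ is a set of representatives for every $j$. Choose $D$ so that every $e\in E$ is a wall in $[-D,D]$ and is equivalent within $[-D,D]$ to its representative of the form $f^1$, $f\in E$. Moving one column at a time, we find that for $e,f\in E$ and $i\leq j$,
\begin{equation}\label{slide}
e^i\approx f^j\quad\Longrightarrow\quad e^i\approx f^j\ \text{ within }[i-D,j+D].
\end{equation}

\begin{lemma}\label{standard}
For every $w$ there is a $W\geq w+D+2$ such that every wall $v$ in $[-w,w]$ satisfies $v+e^W\approx0$ for some $e\in E$. Moreover, there is a $D'\geq D$ such that for all $e\in E$ and $\ell\geq D'$, some $f\in E$ satisfies $e+f^\ell\approx0$ within $[-D',\ell+D']$.
\end{lemma}

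\begin{proof}
By Lemma~\ref{strip}(a), there is a $w'\geq\max(w,D)$ such that each wall in $[-w,w]$ is equivalent within $[-w',w']$ to a member of $E$. Put $W=w'+D+2$. Given $v$, Lemma~\ref{inverse} provides a wall $x$ in $[w'+2,\infty)$ with $v+x\approx0$. Choose $e\in E$ with $e^W\approx x$, say within the finite interval $J$. Choose $N>0$ with $-N+D\leq\min J-2$. By \eqref{slide}, some $f\in E$ satisfies $v\approx f^{-N}$ within $(-\infty,w']$. Since $e^W$ and $x$ are both walls in $[w'+2,\infty)$,
\[
v+e^W\approx f^{-N}+e^W\approx f^{-N}+x\approx v+x\approx0 .
\]

For the second claim, let $W_0\geq2D+2$ be the value of $W$ for $w=D$. Choose $D'\geq W_0+D$ so that each $e\in E$ has some $e'\in E$ with $e+(e')^{W_0}\approx0$ within $[-D',D']$. By \eqref{slide}, the second wall can be moved to a wall $f^\ell$ within $[W_0-D,\ell+D]$, which does not disturb $e$.
\end{proof}

\begin{lemma}\label{parallel}
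For every $w$ and every sufficiently large $L$ there is an $R$ with the following property. Every $y\in Y$ that vanishes outside $(L\Z+[-w,w])\times\Z$ is joined to $0$ by a chain of $R$-moves of length $R$, and the chain can be chosen causal in $y$ with delay $L$.
\end{lemma}

\begin{proof}
Put $s=w+D'+2$, and let $W>s$ be given by Lemma~\ref{standard} for walls in $[-s-D,s+D]$. For each $f\in E$ and each wall $a$ in $[-w,w]$, fix $e=e(f,a)\in E$ with
\begin{equation}\label{cancel}
f^{-s}+a+e^W\approx0 .
\end{equation}
By Lemma~\ref{strip}(c), there is an $R_1\geq W+D$ such that each of these equivalences is realized by two $R_1$-moves within $[-R_1,R_1]$. Fix such moves for each $(f,a)$. None of this depends on $L$.

Let $L\geq\max(2R_1+2,\,s+W+D')$. By Lemma~\ref{standard}, for each $e\in E$ we can fix $f=f(e)\in E$ and a chain of moves showing that
\begin{equation}\label{create}
0\approx e^W+f^{L-s}\quad\text{within }[W-D',L-s+D']\subset[w+2,L-w-2].
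\end{equation}
There are finitely many of these chains, and we pad them to a common length.

Write $y=\sum_k a_k^{kL}$, where each $a_k$ is a wall in $[-w,w]$. Choose $e_k,f_k\in E$ with
\[
e_k=e(f_k,a_k),\qquad f_{k+1}=f(e_k)\qquad(k\in\Z).
\]
This recursion has solutions on every half-line $k\geq k_0$, and hence on $\Z$ because $E$ is finite. We can also arrange that $f_k$ depends only on $(a_j)_{j<k}$. Indeed, call two sequences $(a_k)$ equivalent if they agree for all sufficiently negative $k$. Choose a solution for one member of each class, and for the other members use the unique solution that agrees with it for all sufficiently negative $k$.

Now use \eqref{create} to create the pair $e_k^{kL+W}+f_{k+1}^{(k+1)L-s}$ in every gap simultaneously. The result is $\sum_k(f_k^{-s}+a_k+e_k^W)^{kL}$. Since $L\geq2R_1+2$, the moves fixed for \eqref{cancel} remove all the summands simultaneously. The moves in $kL+[-R_1,R_1]$, and those that create the pair to the right of $a_k^{kL}$, depend only on $(a_j)_{j\leq k}$. So the chain is causal with delay $L$.
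\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Everything above also applies with the two coordinates exchanged. By Lemmas~\ref{parallel} and~\ref{compose}, there are $L_2\geq4$ and $R_2$ such that every point of $Y$ vanishing outside
\[
G=\Z\times(L_2\Z+[-1,1])
\]
has an $R_2$-interpolation to $0$. Put $q=|\A_Y|^3$ and $w=q+2+2R_2$. Then choose $L_1>2w+2$ large enough for Lemma~\ref{parallel} with this $w$. We join an arbitrary $y\in Y$ to $0$ in three stages.

\smallskip
\textbf{Stage 1:} By strong irreducibility, some $u\in Y$ agrees with $y$ on the grid $(L_1\Z\times\Z)\cup(\Z\times L_2\Z)$ and vanishes at all sites at distance at least $2$ from it. The passage from $y$ to $u$ is a $\max(L_1,L_2)$-move. Since the forbidden patterns have shape $C_2$, the filling of each rectangle of the grid can be chosen as a function of the values of $y$ on its boundary.

\smallskip
\textbf{Stage 2:} In the band $[kL_1+2,(k+1)L_1-2]\times\Z$, the point $u$ vanishes outside $G$. Each horizontal strip of $G$ in this band, read column by column, is a finite path in a graph with $q$ vertices. Its first $q+1$ vertices contain a cycle, as do its last $q+1$. Repeating these cycles to the left and to the right in every strip, we obtain $v_k\in Y$ that vanishes outside $G$ and agrees with $u$ on
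\[
B_k=[kL_1+q+2,\ (k+1)L_1-q-2]\times\Z .
\]
Let $(v_{k,S})$ be an $R_2$-interpolation from $v_k$ to $0$. We choose both $v_k$ and the interpolation as functions of the restriction of $u$ to the band. Put $T_k=B_k\setminus\partial_{R_2+1}B_k$, and let $u_S$ equal $v_{k,S\cap T_k}$ on each $B_k$ and $u$ elsewhere. The point $v_{k,S\cap T_k}$ agrees with $u$ on the first and last columns of $B_k$, so $u_S\in Y$. Thus $(u_S)$ is an $R_2$-interpolation from $u$ to a point $u'$. This point vanishes on each $T_k\setminus\partial_{R_2}T_k$, that is, outside $(L_1\Z+[-w,w])\times\Z$.

\smallskip
\textbf{Stage 3:} Join $u'$ to $0$ by Lemma~\ref{parallel}.

\smallskip
All constants are independent of $y$, and each stage is causal in its starting point with delay $L_1$. Lemma~\ref{compose} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{fepthm}}\label{secfep}

Let $Y$ be a $\Z^d$ SFT with the $g$-extension property. A factor map from $X$ restricts to a homomorphism from $X^{(n)}$. The converse follows from Proposition~\ref{factor}(b) and the two propositions below.

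\begin{proposition}\label{fepinterp}
$Y$ has the causal interpolation property.
\end{proposition}

\begin{proof}
Put $\gamma=2g+r$. Let $y,z\in Y$, $\Delta=\Delta(y,z)$, and $D\subset\Z^d$. We first find $y'\in Y$ with
\begin{equation}\label{split}
\Delta(y,y')\subset(\Delta+Q_\gamma)\cap(D+Q_\gamma),\qquad\Delta(y',z)\subset(\Delta+Q_\gamma)\setminus D .
\end{equation}
Let $v$ equal $z$ on $D+Q_g$ and $y$ elsewhere. A forbidden pattern in $v$ must contain sites of $\Delta$ both inside and outside $D+Q_g$, so it meets
\[
B=\bigl(\Delta\cap(D+Q_{g+r})\bigr)\setminus(D+Q_g).
\]
By the $g$-extension property, some $y'\in Y$ agrees with $v$ off $B+Q_g$. As $B+Q_g$ misses $D$, this point satisfies \eqref{split}.

Fix $L>2(d+1)\gamma+r$, and let $D_i=\{t:\lfloor t_i/L\rfloor\text{ is even}\}$. Split the pair $(y,z)$ by \eqref{split} with $D_1$, then split each of the two resulting pairs with $D_2$, and so on up to $D_d$. This gives a chain of $2^d$ steps from $y$ to $z$ that changes only sites of $\Delta+Q_{d\gamma}$. For each step and each $i$, the changed set lies in $D_i+Q_{d\gamma}$ or in $D_i^c+Q_{d\gamma}$. These are unions of slabs of width at most $2L$ that are more than $r$ apart, so each step is a $2L$-move.

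To obtain causality, fix $z$ and put $V_j=\{t:\lfloor t_1/L\rfloor=j\}$. For even $j$, apply \eqref{split} with $D=V_j$, and then apply the previous paragraph to the pair $(y,y')$. We get a chain of $2L$-moves of length $2^d$ that starts at $y$, changes only sites of $V_j+Q_{(d+1)\gamma}$, and ends at a point equal to $z$ on $V_j$. Whether a sequence of patterns on $V_j+Q_{(d+1)\gamma}$ defines such a chain depends only on $y(V_j+Q_{(d+1)\gamma+r})$, so we choose the sequence as a function of this restriction. Running these chains for all even $j$ at once gives a point $y''$ equal to $z$ on all even slabs.

For odd $j$, changing $y''$ to $z$ on $V_j$ gives a point of $Y$. That change is again realized by a chain of $2L$-moves of length $2^d$, inside $V_j+Q_{d\gamma}$, which we choose as a function of $y''(V_j+Q_{d\gamma+r})$. Running these chains at once reaches $z$. The whole chain is causal with bounded delay, so Lemma~\ref{compose} applies.
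\end{proof}

When $X$ is aperiodic, the next proposition is a theorem of Bland and McGoff \cite{BM}. We adapt their method of filling in stages around Krieger markers \cite{krieger}.

\begin{proposition}\label{extend}
Put $K=10^d$, $m=2Kg+r$, and $n=5m$. If $X$ is any subshift and $X^{(n)}$ has a homomorphism to $Y$, then so does $X$.
\end{proposition}

\begin{proof}
Extend the local rule of the given homomorphism arbitrarily, to get a homomorphism $f:X\to\A_Y^{\Z^d}$. The clopen set $V=\{x:f(x)(Q_r)\notin\Lang(Y)\}$ misses $X^{(n)}$. By compactness it has a finite clopen partition $V_1,\dots,V_N$ with $V_i\cap\sigma_vV_i=\varnothing$ for all nonzero $v\in Q_n$.

Fix $x\in X$, and call a site $t$ bad if $\sigma_tx\in V$. For $i=1,\dots,N$ in turn, make each $t$ with $\sigma_tx\in V_i$ a marker unless an earlier marker lies within distance $m$. Give a new marker the least color in $\{1,\dots,K\}$ not used by an earlier marker within distance $n$. Markers are more than $m$ apart, so $t+Q_n$ contains at most $10^d$ of them, including $t$, and a color is available. Markers of the same color are more than $n$ apart, and every bad site is within distance $m$ of a marker.

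Let $U_0$ be the set of sites that are not bad. The pattern $u_0=f(x)(U_0)$ contains no forbidden pattern. Suppose that $1\leq i\leq K$ and that $u_{i-1}$, of shape $U_{i-1}$, contains no forbidden pattern. Its restriction $u'$ to $U'=U_{i-1}\setminus\partial_gU_{i-1}$ is in $\Lang(Y)$. For each marker $t$ of color $i$, we can therefore fill $(t+Q_{2m})\setminus U'$ with the lexicographically least pattern that creates no forbidden pattern together with $u'$. These cubes are more than $m\geq r$ apart. So the union $u_i$ of $u'$ and all the fillings contains no forbidden pattern.

The shape of $u_K$ contains every site at distance more than $Kg$ from the bad sites, and it contains $t+Q_{2m-Kg}$ for every marker $t$. Since $m+Kg\leq2m-Kg$, this shape is $\Z^d$, and $u_K\in Y$. Each of the finitely many steps is local and commutes with the shift, so $x\mapsto u_K$ is a homomorphism.
\end{proof}

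\section{Proof of Theorem~\ref{counterthm}}\label{seccounter}

\begin{proof}[Proof of (1)]
Let $G$ be the directed graph formed by two disjoint cycles, of lengths $2$ and $3$. Let $G^+$ be $G$ with one extra edge from the first cycle to the second. We call the five vertices letters. For $\Gamma\in\{G,G^+\}$ and $q\geq2d+1$, let $Y(\Gamma,q)$ be the nearest-neighbor SFT whose symbols are the letters and $q$ colors, with these rules:
\begin{itemize}
\item adjacent sites do not carry the same color;
\item if $t$ and $t+\ee_i$ both carry letters and $i<d$, then the letters are equal;
\item if $t$ and $t+\ee_d$ both carry letters, then they form an edge of $\Gamma$.
\end{itemize}
Whatever the neighbors of a site carry, some color is allowed there. So any pattern obeying the rules extends to a point, one site at a time, and $Y(\Gamma,q)$ has the $0$-extension property. Let $Y=Y(G,2d+1)$ and $X=Y(G^+,q)$. Using disjoint sets of colors on even and odd sites shows that $h(X)\geq\log\lfloor q/2\rfloor$, which exceeds $h(Y)$ for large $q$.

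Let $x\in X$ have stabilizer $H$. The rules give $\ee_d\notin H$. If no $\ee_i$ lies in $H$, then the quotient graph $\Z^d/H$ has no loops and has degree at most $2d$. A proper $(2d+1)$-coloring of it gives a point of $Y$ fixed by $H$. If some $\ee_i$ lies in $H$, then $x$ has no colors, so $x(t)=w(t_d)$ for a bi-infinite path $w$ in $G^+$. Either $w$ is a path in $G$ and $x\in Y$, or $w$ uses the extra edge exactly once. In the latter case $H=\Z^{d-1}\times\{0\}$, which fixes every colorless point of $Y$. Thus Condition (P) holds.

Finally, let $x$ come from a path that uses the extra edge, and suppose that $\phi:X\to Y$ is a homomorphism. Then $\phi(x)$ is fixed by $\ee_1$, so it has no colors and comes from a path in $G$. Since $\phi$ is a sliding block code, this path has period $2$ near $-\infty$ and period $3$ near $+\infty$. There is no such path in $G$.
\end{proof}

\begin{proof}[Proof of (2)]
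In this proof, adjacency and connectedness refer to the square lattice. Let $Y$ be the SFT of subgraphs of this lattice in which every site has odd degree; the symbol at a site lists its edges. Any two points $y,z\in Y$ differ, modulo $2$, by the boundary of a set of unit squares. Adding to $y$ the boundaries of only those squares whose lower left corner lies in $S$ gives a $1$-interpolation. Hence $Y$ is strongly irreducible.

Let $\Sigma$ be a Sturmian shift, and let $Z$ consist of the configurations $(i,j)\mapsto(s_i,s'_j)$ with $s,s'\in\Sigma$. No point of $Z$ has a nonzero period. We claim that $Z$ has no homomorphism to $Y$. The square of the shift is minimal on $\Sigma$, so for every $k$, some word of length $k$ recurs in $\Sigma$ at an odd distance $p$. This gives a sequence $s$ of period $p$ whose words of length $k$ all occur in $\Sigma$. If $k$ is large, the local rule of a homomorphism would send the configuration $(i,j)\mapsto(s_i,s_j)$ to a point of $Y$ fixed by $p\Z^2$. Its quotient would be a multigraph with $p^2$ vertices, all of odd degree, which is impossible.

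Define $X$ on the alphabet $\A_Z\sqcup\A_Y$ as follows. The sites with symbols from $\A_Z$, which we call $Z$-sites, form pairwise nonadjacent rectangles, possibly infinite. Every finite side of such a rectangle has an even number of sites, and each rectangle carries a pattern in $\Lang(Z)$. The remaining sites carry a graph that uses only those sites and has all degrees odd. This is a subshift, because the conditions on the shapes say exactly that no $2\times2$ square has precisely three $Z$-sites and that no maximal horizontal or vertical run of $Z$-sites has finite odd length. Since $Z\subset X$, there is no homomorphism from $X$ to $Y$.

We check that $X$ is block gluing with gap $3$. Let $x_1,x_2\in X$, and let $B_1,B_2$ be finite boxes at distance at least $4$. For each rectangle $T$ of $x_i$ that meets $B_i$, keep the pattern of $x_i$ on a rectangle $T'$ with even sides such that $T\cap B_i\subset T'\subset T\cap(B_i+Q_1)$. Keep also all edges of $x_i$ with an endpoint in $B_i$. The set $U$ of sites outside $B_1$, $B_2$, and all the $T'$ is infinite and connected. Indeed, the complement of $(B_1+Q_1)\cup(B_2+Q_1)$ is connected, and every other site of $U$ is adjacent to it. In an infinite connected locally finite graph, any prescribed degree parities are realized by a subgraph: finitely many sites can be corrected by adding, modulo $2$, paths to a distant site, and compactness does the rest. So we can add edges inside $U$ to make all degrees there odd. The result is a point of $X$ that agrees with $x_i$ on $B_i$ for $i=1,2$.

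Now fix $n$. By compactness there is an $m$ such that no pattern in $\Lang_{C_m}(Z)$ occurs in a configuration with a nonzero period in $Q_n$. So in a point of $X^{(n)}$, every rectangle has a side shorter than $m$. Replace each rectangle of width less than $m$ by its perfect matching with horizontal edges, and each other rectangle by its perfect matching with vertical edges. This is a sliding block code from $X^{(n)}$ to $Y$.

Finally, replace $X$ by its product with a full shift of entropy greater than $h(Y)$. The product is block gluing and contains a copy of $Z$, and its points with a nonzero period in $Q_n$ project into $X^{(n)}$. It therefore has all the required properties.
\end{proof}

\end{document}
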